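# Gaussian fluctuations in the stochastic averaging principle for many-server networks with general service times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Queue-ratio routing, trunk reservation and many other controls for large service systems act through a process that moves much faster than the queues and occupancies. Many-server fluid limits for such systems rest on a stochastic averaging principle, which has been developed for Markov models. Diffusion refinements are known for a few special systems. We prove a law of large numbers with a rate, and a functional central limit theorem (FCLT), for a general class of these networks. Service times are general, arrival rates may vary in time, and the limits hold as long as the fast process is stable. The Gaussian limit solves a linear Volterra equation, to which the fast process adds one independent Brownian motion. For service distributions with unbounded support, the FCLT holds when independent service times satisfy $P(S\le h)+P(|S-S'|\le h)=O(h^\beta)$ with $\beta>1/2$. No density or moment is required, and the exponent $1/2$ is critical. Under fixed-queue-ratio routing on a connected graph, the additional Brownian motion vanishes if and only if the graph is a tree. One consequence is a correction to the diffusion limit of Perry and Whitt for the overloaded X model.

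## 1 Introduction

This paper gives a *functional central limit theorem* (FCLT) for many-server networks that obey a stochastic *averaging principle* (AP), with no Markov assumption on the service times. In these networks, decisions depend on a quantity such as a queue difference or a number of free circuits. That quantity stays of order $1$ while making of order $n$ transitions per unit time, and the system responds to its local steady state.

Hunt and Kurtz [9] established the AP for Markovian loss networks; see [22] for a survey. Perry and Whitt proposed *fixed-queue-ratio* routing *with thresholds* (FQR-T) as an overload control [17], building on the FQR controls of [6]. They proved a *functional weak law of large numbers* (FWLLN) for the Markovian X model in [18] and gave an FCLT in [19]. Other FCLTs involving an AP concern a single loss resource [4] and overflow networks [5]. Kang, Kurtz and Popovic [10] give an FCLT for multiscale Markov chains under conditions on Poisson equations; see also Luczak and Norris [15]. A separate literature treats general service times without a fast control process [11, 13, 16, 21]. Among the problems left open in [19] are non-Markovian models, networks with several classes and pools, and time-varying parameters. We address general service times, arbitrary networks and time-varying arrival rates together. We know of no earlier FCLT of this generality for the Hunt–Kurtz AP.

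The main result is Theorem 3. On the diffusion scale, the control acts as a *linear* map on the fluctuations of the event streams that drive it. The matrix of this map is the derivative of the averaged drift. What remains is a Brownian motion independent of all other noise.

With general service times, the completions are only approximately Poisson on the fast time scale. The probability that a service is shorter than $1/n$, or that two services differ by less than $1/n$, measures the defect. The defect accumulates over $n$ events, so it must be small compared with $n^{-1/2}$. Theorem 3 shows that $O(n^{-\beta})$ with $\beta>1/2$ suffices. Theorem 4 shows that $o(n^{-1/2})$ is necessary for a theorem covering all networks. For example, the general FCLT holds for gamma and Weibull service times exactly when the shape parameter exceeds $1/2$.

For applications, Theorem 5 covers overloaded FQR networks on every connected compatibility graph, and Corollary 2 covers trunk reservation. The X model with one-way sharing is a tree, so its diffusion limit contains no noise from the fast process. This disagrees with Theorem 4 of [19], as we explain after Corollary 1.

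Three ideas in the proof are borrowed: correctors from the Poisson equation [10, 15], freezing parameters on short intervals [12, 18, 19], and a dyadic estimate of Young integrals [1, 23]. The new step is to control the random, possibly singular, compensators of the completion streams on the fast time scale. Their effect is then shown to be linear up to a quadratic error.

Sections 2 and 3 describe the networks and their fluid model, and §4 states the results. In §5 we deduce the limit theorems from three lemmas. The estimates behind these lemmas occupy §6, and their proofs follow in §§7 and 8. We prove Theorem 4 in §9 and Theorem 5 in §10, and list open problems in §11.

## 2 Preliminaries

### 2.1 Notation

Convergence in distribution is denoted by $\Rightarrow$. For processes it refers to the Skorohod space $\mathcal D[0,T]$. We put $\|x\|_T=\sup_{t\le T}|x(t)|$ and $\bar G=1-G$. The letters $c,C$ denote positive constants that do not depend on $n$. We write $a\lesssim b$, or $a=O^*(b)$, if $|a|\le(\log n)^Cb$ for all large $n$. An event holds *with high probability* (w.h.p.) if its probability tends to $1$.

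### 2.2 A Sequence of Controlled Networks

There is a finite set $\mathcal K$ of *event types*. It consists of *Markovian types* $e$, such as arrivals and abandonments, and *service types* $r$. The control is given by a set $\mathbb Y\subset\mathbb Z^d$ and maps

$$\varphi_k:\mathbb Y\to\mathbb Y,\qquad \xi_k:\mathbb Y\to\mathbb R^m,\qquad k\in\mathcal K,$$

with $\varphi_k(y)-y$ and $\xi_k(y)$ bounded. One coordinate of $\mathbb R^m$ is reserved for each service type $r$, and $\xi_{k,r}(y)$ is a nonnegative integer.

System $n$ has a fast state $Y^n(t)\in\mathbb Y$ and a slow state $X^n(t)\in\mathbb R^m$. Suppose that an event of type $k$ finds $Y^n=y$. Then $Y^n$ moves to $\varphi_k(y)$, $X^n$ changes by $\xi_k(y)$, and $\xi_{k,r}(y)$ services of each type $r$ begin. Each such service lasts an independent time with cdf $G_r$, and its completion is an event of type $r$. Events of type $e$ occur with intensity $n\alpha_e(t,X^n(t)/n)$.

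Let $N^n_k(t)$ count the events of type $k$. We take $X^n_r(0)=0$, so that $X^n_r$ counts service starts. At time $0$ there are $Z^n_r$ services of type $r$ in progress, with i.i.d. remaining times having cdf $G^0_r$.

**Assumption 1** (the control). Some $y_0\in\mathbb Y$ can be reached from every state by a sequence of the maps $\varphi_k$. Each $\alpha_e$ is nonnegative and bounded, with bounded derivatives of orders one and two.

Only the values of $\alpha_e$ near the fluid path matter, because two systems that agree there can be coupled until $X^n/n$ leaves that neighborhood. So linear abandonment rates are allowed. Arrival processes with finitely many phases are covered by including the phase in $Y^n$.

For independent $S,S'$ with cdf $G$, define

$$\omega_T(h)=P(S\le h)+P(|S-S'|\le h,\ S\le T).\tag{1}$$

**Assumption 2** (service times). There is $\beta\in(0,1)$ such that, for every $G_r$ and every $T$, $\omega_T(h)=O(h^\beta)$ as $h\downarrow0$. The distributions $G_r$ and $G^0_r$ have unbounded support. Each $G^0_r$ has a density $g^0_r$ that, on bounded intervals, has bounded variation and is Hölder continuous of order $\beta/2$.

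Since $(G(s+h)-G(s))^2\le\omega_{s+h}(h)$, each $G_r$ is locally Hölder continuous of order $\beta/2$. Thus the stationary-excess density $\bar G_r/E S$, when it exists, is an admissible $g^0_r$. Conversely, the bound on $\omega_T$ holds whenever $G_r$ is locally Hölder of order $\beta$. We may therefore take $\beta>1/2$ if $G_r$ has a density that is locally in $L^p$ for some $p>2$. The same is true for some singular laws, such as the sum of independent geometric and Cantor variables.

**Assumption 3** (initial conditions). The initial data are independent of the other primitives, and $\{Y^n(0)\}$ is tight. For constants $x(0)$ and $z$,

$$(\hat X^n(0),\hat Z^n)\equiv n^{-1/2}\big(X^n(0)-nx(0),\,Z^n-nz\big)\Rightarrow(\hat X(0),\hat Z).$$

### 2.3 The Fast-Time-Scale Process

For $\rho\in(0,\infty)^{\mathcal K}$, the *fast-time-scale process* (FTSP) is the Markov chain obtained by feeding the control with independent Poisson streams of rates $\rho_k$. Its generator is

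$$\mathcal L_\rho f=\sum_k\rho_k\nabla_kf,\qquad \nabla_kf=f\circ\varphi_k-f,$$

and its semigroup is $P^\rho_t$. Let $\mathbb A$ be the set of $\rho$ for which Foster's criterion holds in the following form. There is a function $v$ with $|y|\le v(y)\le C(1+|y|)$, with every $\nabla_kv$ bounded, and with $\mathcal L_\rho v\le-c$ outside a finite set. The same $v$ works for nearby rates, so $\mathbb A$ is open.

**Lemma 1** (regularity of the FTSP). *The following hold uniformly for $\rho,\rho'$ in a compact subset of $\mathbb A$ and $|f(y)|\le(1+|y|)^a$.*

*(i) There is a unique stationary law $\pi_\rho$, and*
$$\pi_\rho(e^{c|y|})\le C,\qquad |P^\rho_tf(y)-\pi_\rho f|\le Ce^{C|y|-ct},\qquad \pi_\rho|\nabla_kP^\rho_tf|\le Ce^{-ct}.$$

*(ii) The equation $\mathcal L_\rho g=\pi_\rho f-f$ has a unique polynomially bounded solution $g_\rho$ with $g_\rho(y_0)=0$, and $|g_\rho(y)|\le C(1+|y|)^{a+1}$.*

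*(iii) $|\pi_\rho f-\pi_{\rho'}f|\le C|\rho-\rho'|$ and $|g_\rho(y)-g_{\rho'}(y)|\le C|\rho-\rho'|(1+|y|)^{a+2}$.*

*Proof.* By compactness we may work with one $v$. For small $\theta$, the function $V=e^{\theta v}$ satisfies $\mathcal L_\rho V\le-cV+C$. Hence $P^\rho_1V\le e^{-c}V+C$. Also $P^\rho_1(y,y_0)$ is bounded below on every level set of $V$, locally uniformly in $\rho$. By Harris's theorem [7], these two bounds imply $\pi_\rho V\le C$ and $|P^\rho_tf-\pi_\rho f|\le CVe^{-ct}$ for $|f|\le V$, with constants depending only on those in the two bounds. This gives (i).

For (ii), take $\int_0^\infty(P^\rho_tf-\pi_\rho f)\,dt$ and subtract its value at $y_0$. Use $|P^\rho_tf(y)|\le C(1+|y|+t)^a$ for $t\le C|y|$, and (i) for larger $t$. Uniqueness holds because $\mathcal L_\rho g=0$ implies $g=P^\rho_tg\to\pi_\rho g$.

For (iii), note that $\mathcal L_{\rho'}g_\rho=\pi_\rho f-f+\sum_k(\rho'_k-\rho_k)\nabla_kg_\rho$. Integrating against $\pi_{\rho'}$ gives the first bound. Applying (ii) to $g_\rho-g_{\rho'}$ gives the second. ∎

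## 3 The Fluid Limit

The averaged drift is $F(\rho)=\sum_k\rho_k\pi_\rho(\xi_k)$, which is locally Lipschitz on $\mathbb A$ by Lemma 1. The fluid model for the slow state $x$ and the event rates $\rho$ is

$$\begin{aligned}x(t)&=x(0)+\int_0^tF(\rho(s))\,ds,\qquad \rho_e(t)=\alpha_e(t,x(t)),\\ \rho_r(t)&=z_rg^0_r(t)+\int_0^tF_r(\rho(t-s))\,dG_r(s).\end{aligned}\tag{2}$$

These equations determine $\rho(0)$ from the initial data.

**Assumption 4** (initial stability). $\rho(0)\in\mathbb A$.

**Theorem 1** (the fluid model). *Under Assumptions 1–4, (2) has a unique continuous solution with $\rho(t)\in\mathbb A$ on a maximal interval $[0,T^*)$, where $T^*>0$. On compact subintervals, $\rho$ has bounded variation and is Hölder continuous of order $\beta/2$.*

*Proof.* Extend $F$ from a compact subset of $\mathbb A$ to a bounded Lipschitz function. As $\lambda\to\infty$ we have $\int e^{-\lambda s}dG_r(s)\to0$. So for large $\lambda$ the right side of (2) defines a contraction on $\rho$ in the norm $\sup_te^{-\lambda t}|\rho(t)|$. Exhausting $\mathbb A$ by compact sets gives the maximal solution.

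The function $d(t)=|\rho(t+h)-\rho(t)|$ satisfies

$$d(t)\le Ch+C\sum_r\Big(|g^0_r(t+h)-g^0_r(t)|+G_r(t+h)-G_r(t)+\int_0^td(t-s)\,dG_r(s)\Big).$$

With the weight $e^{-\lambda t}$, the last term can be absorbed both in the supremum norm and in the $L^1$ norm. This yields $\sup d\le Ch^{\beta/2}$ and $\int d\le Ch$, which are the two claims. ∎

## 4 The Main Results

### 4.1 Linear Response and Residual Noise

Let $\psi_\rho$ be the solution from Lemma 1 of $\mathcal L_\rho\psi_\rho=F(\rho)-\sum_k\rho_k\xi_k$. Split the corrected output $\xi_k+\nabla_k\psi_\rho$ into its mean and a residual:

$$\xi_k(y)+\nabla_k\psi_\rho(y)=D_k(\rho)+w_k(\rho,y),\qquad \pi_\rho\big(w_k(\rho,\cdot)\big)=0.\tag{3}$$

The Poisson equation says that $\sum_k\rho_k(D_k+w_k)=F$ at every $y$. Therefore

$$\sum_k\rho_kD_k(\rho)=F(\rho),\qquad \sum_k\rho_kw_k(\rho,y)=0\quad\text{for every }y.\tag{4}$$

So $w$ is centered both over states and over event types. Multiplying (3) by $\rho'_k$, summing, and integrating against $\pi_{\rho'}$ gives

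$$F(\rho')-F(\rho)=\sum_k(\rho'_k-\rho_k)\,\pi_{\rho'}\big(D_k(\rho)+w_k(\rho,\cdot)\big).$$

Hence the matrix $D(\rho)$ with columns $D_k(\rho)$ is the derivative of $F$. By Lemma 1, $D$ is locally Lipschitz. The functions $\psi$ and $w$ are locally Lipschitz in $\rho$, and they and their Lipschitz constants grow polynomially in $y$. The *residual covariance* is

$$\Sigma(\rho)=\sum_k\rho_k\,\pi_\rho(w_kw_k^{\mathsf T}).$$

### 4.2 The FWLLN and the FCLT

Let $\hat X^n=n^{-1/2}(X^n-nx)$ and $\hat N^n(t)=n^{-1/2}\big(N^n(t)-n\int_0^t\rho(s)\,ds\big)$.

**Theorem 2** (FWLLN with a rate). *Under Assumptions 1–4, for every $T<T^*$ and $\gamma<\min(\beta,1/2)$,*
$$n^\gamma\|X^n/n-x\|_T\Rightarrow0.$$
*Moreover, $\|Y^n\|_T\le(\log n)^9$ w.h.p.*

**Theorem 3** (FCLT). *If Assumptions 1–4 hold with $\beta>1/2$, then $(\hat X^n,\hat N^n)\Rightarrow(\hat X,\hat N)$ on $[0,T]$ for every $T<T^*$. The limit is the unique solution of*

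$$\begin{aligned}\hat X(t)&=\hat X(0)+\int_0^tD(\rho(s))\,d\hat N(s)+\hat B(t),\\ \hat N_e(t)&=\int_0^t\partial_x\alpha_e(s,x(s))\,\hat X(s)\,ds+\hat U_e(t),\\ \hat N_r(t)&=\hat Z_rG^0_r(t)+\int_0^t\hat X_r(t-s)\,dG_r(s)+\hat U_r(t),\end{aligned}\tag{5}$$

*where the first integral is defined by integration by parts. The processes $\hat B$ and $\hat U_k$, $k\in\mathcal K$, are continuous, centered and Gaussian. They are independent of each other and of $(\hat X(0),\hat Z)$. The processes $\hat B$ and $\hat U_e$ have independent increments, with covariances $\int_0^t\Sigma(\rho(s))\,ds$ and $\int_0^t\rho_e(s)\,ds$. For $t\le t'$,*

$$E\,\hat U_r(t)\hat U_r(t')=z_rG^0_r(t)\bar G^0_r(t')+\int_0^tG_r(t-s)\bar G_r(t'-s)\,dx_r(s).\tag{6}$$

The FTSP enters the fluctuations only through $D$ and $\Sigma$. Both come from a Markov chain that does not involve the service-time distributions.

### 4.3 The Critical Exponent

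One small network shows that the condition on (1) cannot be substantially weakened. Arrivals occur at rate $n$, and each starts two services with cdf $G$. Independent *probes* also occur at rate $n$. The fast state lies in $\{0,1\}$ and starts at $0$. A probe sets it to $1$, and an arrival or a completion sets it to $0$. The coordinate $X^n_0$ counts the probes that find state $1$. Initially there is a Poisson number of services, of mean $n$, with standard exponential remaining times. Here $\mathbb A=(0,\infty)^3$, and (2) gives

$$x_0(t)=\int_0^t\frac{ds}{1+m(s)},\qquad m(s)=1+e^{-s}+2G(s).$$

**Theorem 4** (necessity). *For this network, every distribution $G$ on $(0,\infty)$, every $T$ and all large $n$,*
$$EX^n_0(T+2)-nx_0(T+2)\ge c\,n\,\omega_T(1/n)-C,\qquad \operatorname{Var}X^n_0(T+2)\le Cn.$$
*Consequently:*

*(i) The FWLLN fails if $G$ has an atom.*

*(ii) If $\omega_T(h)\ge ch^\beta$ for small $h$, with $\beta<1/2$, then the fluid-scale error is at least of order $n^{-\beta}$ w.h.p.*

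*(iii) The conclusion of Theorem 3 can hold only if $\omega_T(h)=o(\sqrt h)$ for every $T$.*

### 4.4 Important Special Cases

Let customer classes $i$ and server pools $j$ be the vertices of a connected bipartite graph. Class $i$ has Poisson arrivals at rate $n\lambda_i(t)$, with $\lambda_i$ positive and $C^2$. Its waiting customers abandon at rate $\theta_i>0$. Service times on edge $(i,j)$ have cdf $G_{ij}$. Fix a positive rational probability vector $p$ and integer thresholds $\tau^n_i=n\tau_i+o(\sqrt n)$. In terms of the queue lengths $Q_i$, put

$$y_i=\frac{Q_i-\tau^n_i}{p_i}-\sum_l(Q_l-\tau^n_l).$$

Under FQR, a server who becomes free takes a customer from the compatible class with the largest $y_i$. Ties are broken in a fixed order. Suppose that all servers are initially busy and all fluid queues are initially positive. Until a queue empties, this is a network as in §2.2. The fast state is the lattice point $y$, and the slow state consists of the queue lengths and the numbers of service starts.

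Given $\rho$, let $b_i$ be the arrival rate minus the abandonment rate of class $i$. Let $d_j$ be the total completion rate of pool $j$, and put $u=\sum_ib_i-\sum_jd_j$. The *pooling condition* is that there are numbers $f_{ij}>0$ on the edges with

$$\sum_jf_{ij}=b_i-p_iu,\qquad \sum_if_{ij}=d_j.\tag{7}$$

**Theorem 5** (overloaded FQR networks).

*(i) The FTSP is irreducible, and $\rho\in\mathbb A$ if and only if (7) holds.*

*(ii) Under Assumptions 2–4, Theorem 2 applies as long as the fluid rates are positive and satisfy (7). If $\beta>1/2$, so does Theorem 3, and $\hat Q_i=p_i\hat Q_s$ with $\hat Q_s=\sum_l\hat Q_l$.*

*(iii) For $\rho\in\mathbb A$, we have $\Sigma(\rho)=0$ if and only if the graph is a tree. In that case $F$ is linear.*

While pool 2 helps class 1, the X model under FQR-T is the tree with edges $(1,1),(1,2),(2,2)$. Let $Z_{ij}$ be the number of services in progress on edge $(i,j)$, with fluid limit $z_{ij}$, and let $q_i$ be the fluid queues.

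**Corollary 1** (the Markovian X model). *For this tree, let service times be exponential with rates $\mu_{ij}$, and let pool $j$ have $nm_j+o(\sqrt n)$ servers. The limit in Theorem 5 satisfies*

$$\begin{aligned}d(p_1\hat Q_s+\hat Z_{12})&=-(\theta_1p_1\hat Q_s+\mu_{12}\hat Z_{12})\,dt+dB_1,\\ d(p_2\hat Q_s-\hat Z_{12})&=-(\theta_2p_2\hat Q_s-\mu_{22}\hat Z_{12})\,dt+dB_2,\end{aligned}\tag{8}$$

*where $B_1,B_2$ are independent Brownian motions with variance rates $\lambda_i+\theta_iq_i+\sum_j\mu_{ij}z_{ij}$.*

*Proof.* The class-$i$ population $Q_i+\sum_jZ_{ij}$ changes only at class-$i$ arrivals, abandonments and completions. Compensate these counting processes and apply the martingale FCLT, stated in §8. Then substitute $\hat Q_i=p_i\hat Q_s$, $\hat Z_{11}=0$ and $\hat Z_{22}=-\hat Z_{12}$. ∎

**Remark** (comparison with [19]). By (8), the drift of $\hat Z_{12}$ is
$$p_1p_2(\theta_2-\theta_1)\hat Q_s-(p_2\mu_{12}+p_1\mu_{22})\hat Z_{12}.$$
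Theorem 4 of [19] has a different drift and an additional independent Brownian term. The conservation laws behind (8) hold for thresholds of any order, and the limit stated there does not satisfy them in general. The discrepancy comes from the time that the queue difference spends above zero. Its fluctuations are treated in [19] as independent of the other noise, but the balance equation for the queue difference determines them.

In the base case of [19], the stationary variance of $\hat Z_{12}$ under (8) is $11/18$, against the value $1.13$ obtained there. The standard deviation of $\hat Q_s$ changes only from $3.41$ to $3.39$, which is well within the simulation error reported there.

The loss networks of [9] fit §2.2 when acceptance depends on the free capacities of the saturated links. Those capacities form $Y^n$. For one link the stability condition is explicit.

**Corollary 2** (trunk reservation). *Let calls of type $r$ arrive at rate $n\lambda_r(t)$ and require $a_r$ circuits, where $\gcd(a_r)=1$. Accept a call when at least $a_r+k_r$ circuits are free, for fixed $k_r\ge0$. Under Assumptions 2 and 3, Theorem 2 holds as long as the fluid rates are positive and $\sum_ra_r\rho_r(t)<\sum_ra_r\lambda_r(t)$. If $\beta>1/2$, so does Theorem 3.*

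*Proof.* Take $v(y)=y$. Any fixed large state can be reached from every state by completions followed by accepted arrivals, because $\gcd(a_r)=1$. ∎

## 5 Proof of Theorems 2 and 3

Fix $T<T^*$ and put $\eta=n^{-\beta/2}$. By conditioning and the Skorohod representation, we may assume that the initial data are deterministic, that $(\hat X^n(0),\hat Z^n)$ converges, and that $Y^n(0)$ is bounded.

Let $\Lambda^n_k$ be the compensator of $N^n_k$, which is continuous, and let $M^n_k=N^n_k-\Lambda^n_k$. Define

$$B^n(t)=\sum_k\int_0^tw_k(\rho(s),Y^n(s-))\,dM^n_k(s),\qquad R^n(t)=\sum_k\int_0^tw_k(\rho(s),Y^n(s))\,d\Lambda^n_k(s),$$

$$U^n_e=M^n_e,\qquad U^n_r(t)=N^n_r(t)-Z^n_rG^0_r(t)-\int_0^tX^n_r(t-s)\,dG_r(s).$$

The next three lemmas hold for every $\beta\in(0,1)$.

**Lemma 2** (a priori bounds). *W.h.p., $\|X^n/n-x\|_T\lesssim\eta$ and $\|Y^n\|_T\le C(\log n)^8$.*

**Lemma 3** (the remainder). *For every $\gamma<\beta$, $\|R^n\|_T=o_P(n^{1/2})+O_P(n^{1-\gamma})$.*

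**Lemma 4** (the driving terms). *$n^{-1/2}(B^n,U^n)\Rightarrow(\hat B,\hat U)$.*

*Proof of Theorems 2 and 3.* Sum (3) over the events in $(0,t]$. The terms $\nabla_k\psi_\rho$ telescope, up to the changes in $\rho$ between events. By Lemma 2 and the bounded variation of $\rho$, their sum is $O^*(1)$ w.h.p. Thus

$$X^n(t)=X^n(0)+\int_0^tD(\rho(s))\,dN^n(s)+B^n(t)+R^n(t)+O^*(1).$$

By (4), $x(t)=x(0)+\int_0^tD(\rho(s))\rho(s)\,ds$. By Lemma 2, linearizing $\alpha_e$ about $x$ changes $\Lambda^n_e$ by $O^*(n\eta^2)$. Integrating the last equation of (2) gives $\int_0^t\rho_r=z_rG^0_r(t)+\int_0^tx_r(t-s)\,dG_r(s)$.

Hence $(\hat X^n,\hat N^n)$ satisfies (5) with inputs $(\hat X^n(0),\hat Z^n,n^{-1/2}B^n,n^{-1/2}U^n)$, up to additive errors. By Lemma 3 these errors are uniformly $o_P(1)+O_P(n^{1/2-\gamma})$ for every $\gamma<\beta$.

Now use the norm $\sup_{t\le T}e^{-\lambda t}|\cdot|$. Since $D\circ\rho$ has bounded variation, the map $\hat N\mapsto\int D(\rho)\,d\hat N$ has norm at most $C$, whatever the value of $\lambda$. The map from $\hat X$ to the integrals in the last two lines of (5) has norm at most $C/\lambda+\sum_r\int e^{-\lambda s}dG_r(s)$, which tends to $0$. So (5) has a unique solution, and the solution is a bounded linear function of the inputs in the uniform norm.

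Lemma 4 now gives $\|\hat X^n\|_T=O_P(1+n^{1/2-\gamma})$ for every $\gamma<\beta$. With Lemma 2, this proves Theorem 2. If $\beta>1/2$ the errors vanish, and Theorem 3 follows from the continuous mapping theorem. ∎

## 6 Key Supporting Results: Frozen Compensators

### 6.1 The Fast Time Scale

In §§6–8 we stretch time by the factor $n$. We write $Y_t$, $X(t)$, $x(t)$ and $\rho(t)$ for $Y^n(t/n)$, $X^n(t/n)$, $x(t/n)$ and $\rho(t/n)$. The symbols $G_r$ and $G^0_r$ now denote the service-time laws in the new units. A *cell* is an interval $(j,j+1]$ with $j$ an integer. Fix $T'\in(T,T^*)$ and $\gamma\in(\beta/2,\beta)$, and put

$$\kappa=n^{-\gamma/2},\quad L=\lceil\log^2n\rceil,\quad \ell=L^8,\quad t_b=b\ell,\quad I_b=(t_b,t_{b+1}],\quad W_b=I_b\cup I_{b+1},$$

for $0\le b\le\lceil nT/\ell\rceil$. Then $\kappa^2\le\eta\le\kappa$. By Theorem 1, $\rho$ oscillates by $O^*(\eta)$ on each window $W_b$. Let $\mathcal F_b$ be the history up to time $t_b$.

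We work with a *capped* system. Once $L$ events have been registered in a cell, later events in that cell are ignored, and services ending then simply disappear. Let $\chi(t)$ be the predictable indicator that the cap has not been reached. We show in §7 that w.h.p. it is never reached, so it suffices to prove Lemmas 2–4 for the capped system.

Service $i$ has start time $s_i$ and end time $T_i$. Let $H_i$ be the law of $T_i$ given its start time and type, and put $\bar H_i(t)=H_i((t,\infty))$. By the assumption of unbounded support, $\bar H_i(t)\ge c$ for $t\le nT'$. A *source* $\sigma$ is a Markovian type or an individual service. The compensators of the sources are

$$\Lambda_e(dt)=\chi(t)\,\alpha_e(t/n,X(t)/n)\,dt,\qquad \Lambda_i(dt)=\chi(t)\,1_{\{t\le T_i\}}\frac{H_i(dt)}{\bar H_i(t)},$$

and $\Lambda_r$ is the sum of $\Lambda_i$ over services of type $r$. At most $CL$ services start in each cell. Hence $\sum_iH_i$ and all the $\Lambda_k$ give each cell mass at most $CL$.

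Attach the random durations to $CL$ *slots* per cell, used in order, and put the initial services first. Whether a slot is used, and the type and start time of its service, depend only on earlier slots and on the Poisson measures that generate the Markovian events. So sums of conditionally centered functions of the individual durations are martingales in slot order.

We use Pinelis's inequality [20, Theorem 3.5]. If a martingale $M$ in a separable Hilbert space starts at $0$ and has increments bounded by constants $c_i$, then

$$P\Big(\max_j\|M_j\|>L\big(\textstyle\sum_ic_i^2\big)^{1/2}\Big)\le2e^{-L^2/2}.\tag{9}$$

### 6.2 A Dyadic Norm

Divide $(s,s+1]$ into $2^m$ equal intervals. For a signed measure $\nu$, let $|\nu|_{s,m}$ be the Euclidean norm of the vector of their masses. Put

$$\|\nu\|_s^2=\sum_{m\ge0}2^{m\beta/2}|\nu|_{s,m}^2,\qquad [\nu]_s=\sup_m|\nu|_{s,m}.$$

The first is a Hilbert seminorm, and it is finite for Lebesgue measure. If $|\nu'|\le\nu$ as measures, then $\|\nu'\|_s\le\|\nu\|_s$. For any positive measure $G$, $\|G*\nu\|_s\le\int\|\nu\|_{s-u}\,G(du)$.

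**Lemma 5** (dyadic estimates). *Let $\nu$ be a finite signed measure without atoms on a cell $(j,j+1]$.*

*(i) For each subinterval $J$ and each real $s$, $|\nu(J)|+\|1_J\nu\|_s\le C\|\nu\|_j$.*

*(ii) If $a$ has bounded variation on the cell, then $|\int a\,d\nu|\le[a\nu]_j\le C(\sup|a|+\operatorname{var}a)\|\nu\|_j$.*

*(iii) If $u$ is continuous and has bounded variation, then $|\int u\,d\nu|\le C(\sup|u|+[du]_j)\|\nu\|_j$.*

*Proof.* Up to endpoints, a subinterval of length at most $2^{-m}$ is a disjoint union of dyadic intervals of levels $m'\ge m$, with at most two from each level. By Minkowski's inequality, any disjoint family $J_1,J_2,\dots$ of such subintervals satisfies

$$\Big(\sum_l\nu(J_l)^2\Big)^{1/2}\le\sqrt2\sum_{m'\ge m}|\nu|_{j,m'}.$$

Multiplying by $2^{m\beta/4}$ turns the right side into a convolution of the sequence $2^{m\beta/4}|\nu|_{j,m}$ with a summable geometric sequence. This proves (i).

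Integration by parts and (i) give $|\int_Ja\,d\nu|\le\sup|a|\,|\nu(J)|+C\operatorname{var}_J(a)\|\nu\|_j$. Taking Euclidean norms over the intervals of one level proves (ii).

For (iii), let $u_m$ equal, on each interval of level $m$, the value of $u$ at its left endpoint. The function $u_m-u_{m-1}$ vanishes on each left child. On each right child it equals the increment of $u$ over the left sibling. Hence $|\int(u_m-u_{m-1})\,d\nu|\le|du|_{j,m}|\nu|_{j,m}$. Sum over $m$, using $\sum_m|\nu|_{j,m}\le C\|\nu\|_j$ and the uniform convergence $u_m\to u$. ∎

Let $\zeta_j=\max_r\sup_{j\le s\le j+1}\|G_r\|_s$. In original time units, the square of the level-$m$ term for $G_r$ is at most $P(j<nS\le j+2,\ |S-S'|\le2^{-m}/n)$. Summing over $j$ and $m$ and using Assumption 2 gives

$$\sum_{-1\le j\le nT'}\zeta_j^2\le C\sum_m2^{m\beta/2}(2^{-m}/n)^\beta\le C\eta^2.\tag{10}$$

For an initial service, $\|H_i\|_s\le C/n$. Since at most $CL$ services start in each cell, (10) implies

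$$\max_iH_i(W_b)\lesssim\eta,\qquad \sum_iH_i(W_b)^2\lesssim\eta^2.\tag{11}$$

### 6.3 The Frozen Compensators

On $W_b$, define the $\mathcal F_b$-measurable measures

$$\Lambda^b_e(dt)=\alpha_e(t_b/n,X(t_b)/n)\,dt,\qquad \Lambda^b_i(dt)=1_{\{s_i\le t_b<T_i\}}\frac{H_i(dt)}{\bar H_i(t_b)}.$$

Let $\Lambda^b_r$ be the sum over services of type $r$, and set

$$\Delta^b_k=\Lambda^b_k-\rho_k(t_b)\,dt,\qquad \delta_b=|X(t_b)/n-x(t_b)|+\max_k\max_{(j,j+1]\subset W_b}\|\Delta^b_k\|_j.$$

Let $\Omega_b\in\mathcal F_b$ be the event that $\delta_{b'}\le\kappa$ and $|Y_{t_{b'}}|\le L^5$ for all $b'\le b$. Let $\Gamma_b$ be the event that the cap is reached in $W_b$. The *freezing error* is the measure $\varepsilon_b=\sum_\sigma|\Lambda_\sigma-\Lambda^b_\sigma|$ on $W_b$, and we put $\bar\varepsilon_b=E[\varepsilon_b\mid\mathcal F_b]$.

**Lemma 6** (the freezing error). *The following hold on $\Omega_b$.*

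*(i) $P(\Gamma_b\mid\mathcal F_b)\lesssim e^{-L}$. Also $\varepsilon_b(W_b)\lesssim\eta$ off $\Gamma_b$, and $\varepsilon_b(W_b)\lesssim1$ on $\Gamma_b$.*

*(ii) $\bar\varepsilon_b(W_b)\lesssim\eta^2$, and $\|\bar\varepsilon_b\|_j\lesssim\eta$ for each cell in $W_b$.*

*Proof.* Call a service *old* if it is in progress at $t_b$, and *new* if it starts in $W_b$. Since $X$ changes by $O^*(1)$ in $W_b$ and $\bar H_i\ge c$,

$$\varepsilon_b\le1_{\Gamma_b}\sum_k\Lambda^b_k+O^*(1/n)\,dt+C\sum_{\rm new}H_i+C\sum_{\rm old}\big(H_i(W_b)+1_{\{T_i\in W_b\}}\big)\Lambda^b_i.\tag{12}$$

There are $O^*(1)$ new services. Each satisfies $H_i(W_b)\lesssim\eta^2$, by the first term of (1), and $\|H_i\|_j\le C\eta$, by (10). On $\Omega_b$ we have $\|\Lambda^b_k\|_j\le C$.

It follows that the total compensator $\Lambda$ gives each cell of $W_b$ mass at most $C$. If $N$ counts all registered events, then $\exp(N-(e-1)\Lambda)$ is a supermartingale. This gives the bound on $P(\Gamma_b\mid\mathcal F_b)$. Off $\Gamma_b$, only $O^*(1)$ services end in $W_b$, so the rest of (i) follows from (11) and (12).

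For an old service, $P(T_i\in W_b\mid\mathcal F_b)\le CH_i(W_b)$. By (11), the conditional mean of the last term of (12) has mass $O^*(\eta^2)$ and is dominated by $O^*(\eta)\sum_k\Lambda^b_k$. The other terms satisfy (ii) by the bounds already given. ∎

### 6.4 The Response of the Fast State

The next lemma is the central estimate. Write $\mu_tf=E[f(Y_t)\mid\mathcal F_b]$ and $t'=t_b+L^6$. Let $\mathcal L$, $P_t$ and $\pi$ refer to the rates $\rho(t_b)$. Call a family of functions $f_t$ on $\mathbb Y$ *regular* if it is $C^1$ in $t$ for the supremum norm, with $|f_t|+|\partial_tf_t|\le C$.

**Lemma 7** (local response). *The following hold on $\Omega_b$, for $|f|\le1$ and regular $f_t$.*

*(i) $|\mu_tf-\pi f|\lesssim\kappa$ for $t'\le t\le t_{b+2}$.*

*(ii) $\big|\int_J(\mu_tf_t-\pi f_t)\,\Delta^b_k(dt)\big|\lesssim\kappa^2$ for every interval $J\subset(t',t_{b+2}]$.*

*(iii) $|\mu_tf-\pi f|\le C\delta_b+O^*(\eta)$ for $t\in I_{b+1}$.*

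*Proof.* Take conditional expectations in Dynkin's formula and replace $\Lambda_k$ by $\Lambda^b_k$. By Lemma 6,

$$d(\mu_tf_t)=\mu_t(\partial_tf_t+\mathcal Lf_t)\,dt+\sum_k\mu_t(\nabla_kf_t)\,\Delta^b_k(dt)+\epsilon(dt),\qquad |\epsilon|(W_b)\lesssim\eta^2.\tag{13}$$

In particular, $t\mapsto\mu_tf_t$ is continuous with variation $O^*(1)$, for every regular family. The family $u\mapsto P_{t-u}f$ is regular because $\mathcal L$ is bounded. Applying (13) to it gives, for $t_b\le s\le t$,

$$\mu_tf=\mu_s(P_{t-s}f)+\sum_k\int_s^t\mu_u(\nabla_kP_{t-u}f)\,\Delta^b_k(du)+O^*(\eta^2).\tag{14}$$

For (i), take $s=t_b$. The first term is within $Ce^{CL^5-cL^6}$ of $\pi f$ by Lemma 1. The integrals are $O^*(\kappa)$ by Lemma 5(ii).

For (ii), let $u(t)=\mu_tf_t-\pi f_t$ on $J$, extended by constants outside $J$. By (i), $\sup|u|\lesssim\kappa$. Since $\pi\mathcal Lf_t=0$, equation (13) shows that on $J$

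$$du=(\mu_t-\pi)(\partial_tf_t+\mathcal Lf_t)\,dt+\sum_k\mu_t(\nabla_kf_t)\,\Delta^b_k(dt)+\epsilon(dt).$$

By (i) and Lemma 5(ii), $[du]_j\lesssim\kappa$ on each cell. Now apply Lemma 5(iii) to the measure $1_J\Delta^b_k$, whose norm is at most $C\kappa$ by Lemma 5(i).

For (iii), take $s=t'$ in (14). The cap gives $|Y_{t'}|\le CL^7$, and $t-t'\ge L^8/2$. So the first term is within $Ce^{CL^7-cL^8}$ of $\pi f$. By (ii), replacing $\mu_u$ by $\pi$ in the integrals costs $O^*(\kappa^2)$, and $\kappa^2\le\eta$. By Lemma 1(i), the function $u\mapsto\pi(\nabla_kP_{t-u}f)$ and its derivative are bounded by $Ce^{-c(t-u)}$. Summing Lemma 5(ii) over the cells bounds the resulting integrals by $C\delta_b$. ∎

The coefficient of $\delta_b$ in (iii) contains no power of $\log n$. This is what allows a Gronwall argument over the whole horizon.

## 7 Proof of Lemma 2

We prove the stronger statement that, w.h.p.,

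$$\text{every }\Omega_b\text{ occurs},\quad\text{no }\Gamma_b\text{ occurs},\quad\max_b\delta_b\lesssim\eta,\quad\sup_{t\le nT}|Y_t|\le CL^4.\tag{15}$$

This implies Lemma 2, since $X$ and $nx$ change by $O^*(1)$ on each $I_b$.

**Step 1: the conditional drift.** Let $\Xi(dt)=dX(t)-F(\rho(t))\,dt$. Let $\Xi_b$ be $1_{\Omega_b}$ times the restriction of $\Xi$ to $I_{b+1}$. Put $\bar\Xi_b=E[\Xi_b\mid\mathcal F_b]$ and $\Theta_b=\Xi_b-\bar\Xi_b$. On $\Omega_b$, up to a measure dominated by $C\bar\varepsilon_b$, the measure $\bar\Xi_b$ equals

$$\sum_k(\mu_t\xi_k-\pi\xi_k)\,\Lambda^b_k(dt)+\sum_k\pi(\xi_k)\,\Delta^b_k(dt)+\big(F(\rho(t_b))-F(\rho(t))\big)\,dt.$$

Lemmas 6(ii) and 7(iii) therefore give, for each cell in $I_{b+1}$,

$$\|\bar\Xi_b\|_j\le C\delta_b+O^*(\eta).\tag{16}$$

**Step 2: the noise.** Each $\Theta_b$ has total variation $O^*(1)$ and is $\mathcal F_{b+2}$-measurable. Along even $b$, and along odd $b$, the $\Theta_b$ are martingale differences. Let $\Theta^{(b)}=\sum_{b'\le b-2}\Theta_{b'}$, with coordinates $\Theta^{(b)}_r$. Convolving with $G_r$ a unit mass in the cell $(i,i+1]$ gives a measure whose $\|\cdot\|_j$ norm is at most $\zeta_{j-i-1}$. So (9), (10) and a union bound show that w.h.p., for all $b$ and all cells in $W_b$,

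$$|\Theta^{(b)}((0,t_b])|\lesssim\sqrt n,\qquad \|G_r*\Theta^{(b)}_r\|_j\lesssim\eta.\tag{17}$$

The same argument in slot order gives

$$\Big\|\sum_{i\text{ of type }r,\ s_i\le t_b}\Big(\frac{1_{\{T_i>t_b\}}}{\bar H_i(t_b)}-1\Big)H_i\Big\|_j\lesssim\eta.\tag{18}$$

Next divide $[0,T']$, in original time, into finitely many intervals on each of which one function $v$ satisfies Foster's criterion uniformly. By (9), w.h.p., for each such $v$ and all integers $0\le i<j\le nT'$,

$$\Big|\sum_k\int_i^j\nabla_kv(Y_{t-})\,dM_k(t)\Big|\le CL^2\sqrt{j-i}.\tag{19}$$

By Lemma 6, w.h.p. no event $\Omega_b\cap\Gamma_b$ occurs. We now work on the intersection of all these events and argue by induction on $b$. Suppose that $\Omega_{b'}$ holds and $\delta_{b'}\le Ke^{\lambda t_{b'}/n}\eta$ for all $b'<b$, where $K$ and $\lambda$ are chosen below.

**Step 3: the bound on $\delta_b$.** Let $\nu=\sum_{b'\le b-2}\bar\Xi_{b'}$. On $(0,t_b]$, the measure $\Xi$ is the sum of $\nu$, $\Theta^{(b)}$ and a measure of total variation $O^*(1)$ on $I_0$. By (16) and Lemma 5(i), for every real $s$,

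$$\|\nu\|_s\le CKe^{\lambda s/n}\eta+O^*(\eta).\tag{20}$$

Summing over cells and using (17) gives

$$|X(t_b)/n-x(t_b)|\le C\lambda^{-1}Ke^{\lambda t_b/n}\eta+O^*(\eta).$$

The same bound holds for $\|\Delta^b_e\|_j$, because $\alpha_e$ is Lipschitz.

For a service type, (18) shows that $\Lambda^b_r$ is within $O^*(\eta)$, in each norm $\|\cdot\|_j$, of

$$\sum_{i\text{ of type }r,\ s_i\le t_b}H_i=Z^n_rG^0_r+G_r*\big(1_{(0,t_b]}\,dX_r\big).$$

By (2), $\rho_r(t)\,dt=nz_rG^0_r+G_r*\big(1_{(0,\infty)}F_r(\rho)\,dt\big)$. Three of the differences between these expressions have small densities on $W_b$. The initial terms contribute $O(n^{-1/2})$. Fluid services starting after $t_b$ contribute $O^*(\eta^2)$. Replacing $\rho_r(t)$ by $\rho_r(t_b)$ contributes $O^*(\eta)$. Therefore

$$\|\Delta^b_r\|_j\le\|G_r*(1_{(0,t_b]}\Xi_r)\|_j+O^*(\eta)\le\|G_r*\nu_r\|_j+O^*(\eta),$$

where the second step uses (17), and (10) for the part on $I_0$. By (20), and since $j\le t_b+2\ell$, we conclude that

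$$\delta_b\le C\Big(\lambda^{-1}+\sum_r\int e^{-\lambda u/n}\,G_r(du)\Big)Ke^{\lambda t_b/n}\eta+L^a\eta$$

for large $n$. Here $C$ and $a$ do not depend on $K$ or $\lambda$. The integrals are Laplace transforms of the original service times, so they do not depend on $n$. Choose $\lambda$ to make the first coefficient at most $1/2$, and take $K=2L^a$. Then $\delta_b\le Ke^{\lambda t_b/n}\eta\le\kappa$ for large $n$.

**Step 4: the bound on $Y$.** On each cell of $(0,t_b]$, the function $\nabla_kv(Y_t)$ has variation at most $CL$. By Lemmas 5(ii) and 6(i), its integral over the cell against $\Lambda_k(dt)-\rho_k(t)\,dt$ is $O^*(\kappa)$. With (19), this gives

$$v(Y_j)-v(Y_i)\le\int_i^j\mathcal L_{\rho(t)}v(Y_t)\,dt+CL^2\sqrt{j-i}+O^*(\kappa)(j-i)$$

for integers $i<j\le t_b$. Let $j$ lie in the interval assigned to $v$. Take $i$ to be the last integer up to $j$ in that interval with $v(Y_i)\le L^2$, or its first integer if there is none. Since $v(Y)$ changes by at most $CL$ in a cell, the integrand is at most $-c$ on $[i+1,j]$. Hence

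$$v(Y_j)\le v(Y_i)+C+\sup_{u\ge0}\big(CL^2\sqrt u-cu/2\big)\le v(Y_i)+CL^4.$$

There are finitely many intervals, and each $v$ is comparable to $|y|$. Thus $|Y_t|\le CL^4$ for $t\le t_b$. So $\Omega_b$ holds, which completes the induction and proves (15). ∎

## 8 Proof of Lemmas 3 and 4

*Proof of Lemma 3.* Let $w^b_k(y)=w_k(\rho(t_b),y)1_{\{|y|\le L^5\}}$. Then $\sup|w^b_k|\lesssim1$, and $|\pi_{\rho(t_b)}w^b_k|\lesssim e^{-cL^5}$ by (3) and Lemma 1. Define

$$R_b=1_{\Omega_b}\sum_k\int_{I_{b+1}}w^b_k(Y_t)\,\big(\Lambda_k(dt)-\rho_k(t_b)\,dt\big).$$

On the event (15), the $dt$ terms cancel by (4). Replacing $\rho(t)$ by $\rho(t_b)$ in $w_k$ costs $O^*(1)$ times the variation of $\rho$ on $W_b$, and these variations have a bounded sum. So $R^n$ differs from the partial sums of the $R_b$ by $O^*(1)$, uniformly in time.

By Lemmas 6(ii) and 7(ii),

$$E[R_b\mid\mathcal F_b]=1_{\Omega_b}\sum_k\int_{I_{b+1}}\mu_t(w^b_k)\,\Delta^b_k(dt)+O^*(\eta^2)=O^*(\kappa^2).$$

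By Lemmas 5(ii) and 6(i), $|R_b|\lesssim\kappa$ off $\Gamma_b$, and so $E|R_b|^2\lesssim\kappa^2$. Apply Doob's inequality to the centered terms, separately for even and odd $b$. This bounds $\|R^n\|_T$ in probability by a power of $\log n$ times $1+\sqrt n\,\kappa+n\kappa^2$. Since $\kappa^2=n^{-\gamma}$ and $\gamma$ can be arbitrarily close to $\beta$, the lemma follows. ∎

*Proof of Lemma 4.* We begin with an averaging statement. Let $f(\rho,y)$ be Lipschitz in $\rho$, with $f$ and its Lipschitz constant polynomially bounded in $y$, and suppose that $\pi_\rho f(\rho,\cdot)=0$. Let $a_\sigma(u)$ be a uniformly bounded weight determined by $u$ and by the type and start time of the source. Then

$$\frac1n\sup_{t\le nT}\Big|\sum_\sigma\int_0^ta_\sigma(u)f(\rho(u),Y_u)\,\Lambda_\sigma(du)\Big|\Rightarrow0.\tag{21}$$

To prove this, freeze and truncate $f$ on each block, as in the preceding proof. The block sums are $O^*(1)$. By Lemmas 6(ii) and 7(i), their conditional means are $O^*(\kappa)$. Doob's inequality then gives (21). We also have $\Lambda_k((0,nt])/n\Rightarrow\int_0^t\rho_k$, with the integral in original time, by (15) and Lemma 6(i).

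Next, $U^n_r(t)$ is the sum of $1_{\{T_i\le t\}}-H_i((0,t])$ over services of type $r$, provided the cap is not reached. Let $M_i$ be the compensated counting process of source $i$. Direct integration shows that

$$1_{\{T_i\le t\}}-H_i((0,t])=\int_0^t\frac{\bar H_i(t)}{\bar H_i(s)}\,dM_i(s).$$

So, for fixed $t$, $U^n_r(t)$ is the terminal value of a martingale $U^{n,t}_r(\cdot)$. Take finitely many such martingales, together with the $M_e$ and $B^n$. In $B^n$ we set $w_k=0$ for $|y|>L^5$, which changes nothing on (15). All jumps are then $O^*(1)$.

The martingale FCLT [3, Theorem 7.1.4] applies to martingales whose jumps vanish uniformly and whose continuous predictable covariations converge in probability to continuous deterministic functions. The limit is the Gaussian martingale with those covariations. After scaling by $1/n$, our covariations behave as follows.

- Martingales attached to different event types have zero covariation. The variation of $M_e$ converges to $\int\rho_e$.
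- The variation of $B^n$ converges to $\int\Sigma(\rho)$, by (21) applied to $w_kw_k^{\mathsf T}-\pi_\rho(w_kw_k^{\mathsf T})$.
- The covariations of $B^n$ with $M_e$ and with $U^{n,t}_r$ converge to $0$, by (21) applied to $w_e$ and $w_r$. This is the source of the independence of $\hat B$.
- For $t\le t'$, the covariation of $U^{n,t}_r$ and $U^{n,t'}_r$ at time $u$ is a sum of bounded terms, one for each service. Without the cap, term $i$ has conditional mean $\bar H_i(t)\bar H_i(t')\big(1/\bar H_i(u\wedge t)-1\big)$ given its start. By (9) in slot order, we may replace the terms by these means. The resulting sum converges because $X^n_r/n\Rightarrow x_r$. For $u\ge t$ the limit is (6).

It remains to show that $n^{-1/2}U^n_r$ is tight, with continuous limits. W.h.p. there are at most $Cn$ services by time $nT$, and we stop the sum after that many. For integers $t<t'$, put $h=(t'-t)/n$. In slot order, $U^n_r(t')-U^n_r(t)$ is a martingale with increments bounded by $1$. Its total conditional variance is at most $\sum_iH_i((t,t'])\le Cnh^{\beta/2}$.

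For such a martingale, Burkholder's inequality [8, Theorem 2.11] bounds the $p$th moment by $C_p$ times one plus the $p/2$ power of the variance bound. Since $nh^{\beta/2}\ge1$,

$$E\big|n^{-1/2}\big(U^n_r(t')-U^n_r(t)\big)\big|^p\le C_ph^{p\beta/4}.$$

For $p>4/\beta$, Kolmogorov's criterion gives tightness of the linear interpolation between integer times. Within a cell, $U^n_r$ changes by $O^*(1)$ on the event (15). ∎

## 9 Proof of Theorem 4

We return to the original time scale. Let $\Pi$ be the point process of arrivals and completions. A probe at time $t$ is counted exactly when there is a previous probe, the last one being at $t-h$, and $\Pi$ has no point in $(t-h,t]$. Thus

$$EX^n_0(T+2)=\int_0^{T+2}\!\!\int_0^tn^2e^{-nh}\,P\big(\Pi((t-h,t])=0\big)\,dh\,dt.$$

Let $K_s$ be the number of the three points $s$, $s+S$, $s+S'$ that fall in $(t-h,t]$. Since arrivals are Poisson and $1_{\{K_s\ge1\}}=K_s-(K_s-1)^+$, the probability above equals

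$$\exp\Big(-n\int_{t-h}^tm(s)\,ds+na(t,h)\Big),\qquad a(t,h)=\int_0^\infty E(K_s-1)^+\,ds\ge0.$$

First set $a=0$. Replacing $\int_{t-h}^tm$ by $hm(t)$ changes the exponential by at most $nh$ times the variation of $m$ on $[t-h,t]$. The total change is therefore at most $2\operatorname{var}m$. Extending the $h$ integral to infinity changes the total by at most $1$. So with $a=0$ the double integral is $nx_0(T+2)+O(1)$.

Now let $t\in[T+1,T+2]$ and $h\in[2/n,3/n]$. On either of the two events in the definition of $\omega_T(1/n)$, the set of $s\ge0$ with $K_s\ge2$ has measure at least $1/n$. Hence $na(t,h)\ge\omega_T(1/n)/2$. Using $e^{na}\ge1+na$ and $m\le4$ gives the lower bound on the mean.

The variable $X^n_0(T+2)$ is a function of a Poisson process of total mean $O(n)$. Its points are the probes, the arrivals marked with their service times, and the initial services. Adding one point changes the function by at most $3$. The Poincaré inequality [14, Theorem 18.7] bounds the variance by the integral of the mean squared add-one change against the intensity measure. This gives the variance bound.

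Claims (i) and (ii) follow from Chebyshev's inequality. For (iii), the limit in Theorem 3 has mean zero for this network. Convergence in distribution with bounded variances forces the means to converge. Hence $\sqrt n\,\omega_T(1/n)\to0$, and (iii) follows because $\omega_T$ is monotone. ∎

## 10 Proof of Theorem 5

**(i)** Adding to $Q$ an integer vector proportional to $p$ leaves $y$ unchanged. So any state can be reached from any other by arrivals alone, and the FTSP is irreducible.

Suppose that (7) holds. We use the distance to the target ratio as a Lyapunov function, as in [2]. Let $|y|_p^2=\sum_ip_iy_i^2$. Changing $Q_i$ by $\pm1$ changes $|y|_p^2$ by $\pm2y_i+O(1)$. Since $\sum_ip_iy_i=0$,

$$\mathcal L_\rho|y|_p^2=2\sum_ib_iy_i-2\sum_jd_j\max_{l\sim j}y_l+O(1)=-2\sum_{(i,j)}f_{ij}\Big(\max_{l\sim j}y_l-y_i\Big)+O(1).$$

The graph is connected, so the last sum is at least $c|y|_p$. By concavity of the square root, $\mathcal L_\rho|y|_p\le-c$ outside a finite set. Thus $\rho\in\mathbb A$, with $v$ a multiple of $|y|_p$.

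Conversely, let $\rho\in\mathbb A$. Define $f_{ij}$ as $d_j$ times the stationary probability that pool $j$ would choose class $i$. These numbers are positive by irreducibility, and $\sum_if_{ij}=d_j$. The identity $\pi_\rho(\mathcal L_\rho y_i)=0$ gives the other half of (7).

**(ii)** Positive abandonment rates in the fluid model mean positive fluid queues. By Theorem 2, w.h.p. no queue empties before time $T$, so the representation in §4.4 is valid. The bound on $Y^n$ gives $\hat Q_i=p_i\hat Q_s$.

**(iii)** Suppose that the graph is a tree. At any event, the change in $Q_i$ is $p_i$ times the sum of the changes in $y_i$ and in $\sum_lQ_l$. The latter change is fixed by the event type. So the number of starts for each class and for each pool is a constant depending on the event type, plus a fixed linear function of the change in $y$. On a tree, edge values are linear functions of their sums at the vertices. Hence

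$$\xi_k(y)=c_k+A\big(\varphi_k(y)-y\big)$$

for constant vectors $c_k$ and a matrix $A$. Then $\psi_\rho(y)=-A(y-y_0)$ solves the Poisson equation. It follows that $w=0$ and $F(\rho)=\sum_k\rho_kc_k$.

Now suppose that the graph has a cycle $i_1,j_1,\dots,i_q,j_q,i_{q+1}=i_1$, and that $\Sigma(\rho)=0$. Since $\pi_\rho$ charges every state, $w$ vanishes identically. By (3), the total output along a sequence of events then depends only on its initial state, its final state and the number of events of each type.

Fix a large integer $M$ and consider two sequences starting from $y_0$. In the first, for $l=1,\dots,q$ in turn, there are $M$ arrivals of class $i_l$, one completion of type $(i_l,j_l)$, and $M$ abandonments of class $i_l$. The second is the same, except that the arrivals and abandonments in round $l$ are of class $i_{l+1}$. For large $M$, pool $j_l$ starts a customer of class $i_l$ in the first sequence and of class $i_{l+1}$ in the second. The two sequences have the same event counts and the same final state, but different numbers of starts on the edges. This is a contradiction. ∎

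## 11 Conclusions and Further Research

While the fast process is stable, the Gaussian fluctuations of a controlled many-server network are described by two Markovian quantities, $D$ and $\Sigma$, inside a linear Volterra equation. The critical regularity exponent for the service times is $1/2$.

Several questions remain open.

- Our conditions leave a gap between $o(\sqrt h)$ and $O(h^{1/2+\epsilon})$, and the proof excludes service times with bounded support.
- Patience times are exponential, and queue ratios are rational.
- The theorems stop when the fluid rates leave $\mathbb A$, and they do not address convergence of stationary distributions.
- For $\beta\le1/2$, Lemma 4 still holds. This suggests that an FCLT may survive with a centering that depends on $n$, but we have not proved it.
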